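\documentclass{article}
\usepackage{amsmath,amsthm}

\makeatletter
\renewcommand{\@seccntformat}[1]{\@nameuse{the#1}.\quad}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{\bf Short proofs for $3$-uniform hypergraphs without linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as, Gy\H ori and Simonovits proved that a $3$-uniform hypergraph with $n$ vertices and no linear cycle has a vertex of strong degree at most two and has independence number at least $2n/5$. We derive both theorems, and the $2$-coloring theorem of Ergemlidze, Gy\H ori and Methuku, from one structural statement with a short, self-contained proof.
\end{abstract}

\section{Introduction}

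Throughout, $H=(V,E)$ is a finite $3$-uniform hypergraph, $H[W]$ is the subhypergraph induced by $W\subseteq V$, and $abc$ stands for $\{a,b,c\}$. A {\em linear cycle} consists of $m\ge 3$ edges
$$y_0x_1y_1,\ y_1x_2y_2,\ \dots,\ y_{m-1}x_my_0$$
on $2m$ distinct vertices. A vertex set containing no edge is {\em independent}, and $\alpha(H)$ is the largest size of such a set. The {\em strong degree} $d^+(v)$ is the largest number of pairwise disjoint pairs $ab$ with $vab\in E$. We write $K_5^3$ for the hypergraph of all ten triples on five vertices. It is too small to contain a linear cycle.

Gy\'arf\'as, Gy\H ori and Simonovits \cite{GGS} were led to hypergraphs without linear cycles by a cycle partition conjecture of Gy\'arf\'as and S\'ark\"ozy \cite{GS}. They proved the following two theorems, the first of which we state in its stronger form, with an exceptional vertex.

\begin{theorem}[\cite{GGS}]\label{degree}
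If $|V|\ge 2$ and at most one vertex of $H$ has strong degree less than three, then $H$ has a linear cycle.
\end{theorem}

\begin{theorem}[\cite{GGS}]\label{alpha}
Every $H$ without linear cycles satisfies $\alpha(H)\ge \frac25|V|$.
\end{theorem}

Disjoint copies of $K_5^3$ show that both are sharp. Answering a question from \cite{GGS}, Ergemlidze, Gy\H ori and Methuku showed that more is true when $K_5^3$ is excluded.

\begin{theorem}[\cite{EGM}]\label{twocol}
If $H$ contains neither a linear cycle nor a $K_5^3$, then $V$ is the union of two independent sets.
\end{theorem}

The earlier proofs known to us are three separate arguments, each based on maximal linear trees (skeletons). For Theorem \ref{degree}, a system of paths called a ladder is built along a longest path and analyzed by a descending induction. For Theorem \ref{alpha}, skeletons are dismantled according to the shapes of their ends. For Theorem \ref{twocol}, an auxiliary graph is constructed on each skeleton and shown, by case analysis, to be a tree. Here all three follow in a few lines from the next result, whose proof uses only paths and one minimal choice.

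\begin{theorem}\label{main}
Let $H$ have at least one edge and no linear cycle, and let $r\in V$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There are an edge $e$ and a vertex $z\in e\setminus\{r\}$ such that every edge containing $z$ meets $e\setminus\{z\}$.
\item[(b)] There is a copy of $K_5^3$ in $H$ with four vertices, all different from $r$, that belong to no edge outside this copy.
\end{itemize}
\end{theorem}

Several ingredients come from earlier work. Lemma \ref{back} is the path case of an observation on opposite pairs in \cite{GGS}, and our smallest trap is a variant of the smallest near-skeleton used there. Five-element sets that no edge meets in exactly two vertices appear in \cite{EGM} as special blocks. The recoloring step in Section \ref{coloring} is the standard argument for the fact that a hypergraph is $2$-colorable if no two edges share exactly one vertex \cite[Problem 13.33]{L}. No result of these works is assumed below.

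\subsection{Paths, back pairs}

A {\em path from $y_0$ to $y_m$} is a sequence $P=(e_1,\dots,e_m)$ of $m\ge 1$ edges $e_i=y_{i-1}x_iy_i$ on $2m+1$ distinct vertices. Its vertex set is $V(P)$, and its ends $y_0,y_m$ are regarded as specified. The pairs $y_{i-1}x_i$, $1\le i\le m$, are the {\em back pairs} of $P$. An edge $f$ {\em continues} $P$ if $f\cap e_m=\{y_m\}$. Such an edge is allowed to meet the earlier edges of $P$.

\begin{lemma}\label{back}
If $H$ has no linear cycle and $f$ continues $P$, then either $f\cap V(P)=\{y_m\}$, or $f=y_{i-1}x_iy_m$ for some $i<m$.
\end{lemma}

\noindent{\bf Proof.} Suppose $f\cap V(P)\ne\{y_m\}$ and take the largest $i<m$ such that $f$ meets $e_i$. Then $y_i\notin f$, since $y_i\in e_{i+1}\setminus\{y_m\}$. If $f$ contained just one of $y_{i-1},x_i$, then $(e_i,\dots,e_m,f)$ would be a linear cycle. So it contains both. \qed

\subsection{Proof of Theorem \ref{degree} from Theorem \ref{main}}

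The hypothesis implies that $H$ has an edge. Choose $r$ so that all other vertices have strong degree at least three, and suppose that $H$ has no linear cycle. In case (a), every pair forming an edge with $z$ meets the two-element set $e\setminus\{z\}$, so $d^+(z)\le 2$. In case (b), each of the four vertices has strong degree two. Both contradict the choice of $r$. \qed

\section{Proof of Theorem \ref{main}}

Assume that (a) fails, that is,
\begin{equation}\label{ext}
\text{for every $e\in E$ and $z\in e\setminus\{r\}$ there is $f\in E$ with $e\cap f=\{z\}$.}
\end{equation}

\begin{definition}
A pair $(W,v)$ with $v\in W\subseteq V$ and $r\notin W\setminus\{v\}$ is a {\em trap} if
\begin{itemize}\itemsep=0pt
\item some edge of $H[W]$ contains $v$, and
\item whenever a path of $H[W]$ starts at $v$, all edges of $H$ continuing it lie in $W$.
\end{itemize}
\end{definition}

For example, the union $W$ of all edges gives a trap, with $v=r$ if $r\in W$ and with any $v\in W$ otherwise. Fix a trap $(W,v)$ with $|W|$ minimum, and call the paths of $H[W]$ starting at $v$ {\em $v$-paths}. By \eqref{ext}, every $v$-path is continued by some edge. Minimality says that if a $v$-path can be extended, then some extension returns to it.

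\begin{claim}\label{return}
Let $P$ be a $v$-path ending at $z$, and suppose that some edge meets $V(P)$ exactly in $z$. Then $H[W]$ has a path $Q$ from $z$ to some vertex $u$ such that $V(Q)\cap V(P)=\{z\}$ and $u$ forms an edge with a back pair of $P$.
\end{claim}

\noindent{\bf Proof.} Put $W'=(W\setminus V(P))\cup\{z\}$, a subset of $W\setminus\{v\}$. The edge in the hypothesis continues $P$, so it lies in $W$ and hence in $W'$. Since $|W'|<|W|$, the pair $(W',z)$ is not a trap. Thus some path $Q$ of $H[W']$, from $z$ to a vertex $u$, is continued by an edge $f\not\subseteq W'$.

Now $P$ followed by $Q$ is a $v$-path continued by $f$. Therefore $f\subseteq W$, and $f$ meets $V(P)\setminus\{z\}$. By Lemma \ref{back}, $f\setminus\{u\}$ is a back pair of $P$ or of $Q$. The latter is impossible because $f\not\subseteq W'$. \qed

\medskip

Applying Claim \ref{return} to a $v$-path with a single edge, we get:
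\begin{equation}\label{one}
\begin{gathered}
\text{for every edge $vab$ of $H[W]$ there is a path $Q$ in $H[W\setminus\{v,a\}]$}\\
\text{from $b$ to some vertex $u\ne b$ with $vau\in E$.}
\end{gathered}
\end{equation}

\begin{claim}\label{close}
If $vab$ and $vbc$ are distinct edges of $H[W]$, then $bcd\in E$ for some $d\in W\setminus\{v,a,b,c\}$, and $vac\in E$.
\end{claim}

\noindent{\bf Proof.} Take $Q$ and $u$ from \eqref{one}. The vertex $c$ lies on $Q$, as otherwise $(vcb,Q,uav)$ is a linear cycle. In fact $c$ lies in the first edge of $Q$, as otherwise the shortest initial segment of $Q$ containing $c$ forms a linear cycle with $cvb$. This first edge is the required $bcd$.

Next, $P=(vab,bdc)$ is a $v$-path ending at $c$, with back pairs $va$ and $bd$. Let $f$ continue $P$. If $f\ne vac$, then $f\cap V(P)=\{c\}$ by Lemma \ref{back}. Claim \ref{return} then gives a path $Q'$ from $c$ to some $u'$, avoiding $v,a,b,d$, such that $vau'$ or $bdu'$ is an edge. Accordingly, $(vbc,Q',u'av)$ or $(bvc,Q',u'db)$ is a linear cycle. Hence $f=vac$. \qed

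\medskip

We can now find the $K_5^3$. Take an edge $vab$ of $H[W]$. By \eqref{one}, with $a$ and $b$ exchanged, $H[W]$ has a second edge $vbc$, and so $vca\in E$ by Claim \ref{close}. Applied to $(vab,vbc)$, $(vbc,vca)$ and $(vca,vab)$, the same claim gives edges $bcd$, $cad'$ and $abd''$ with $d,d',d''\in W\setminus\{v,a,b,c\}$. Here $d=d'$, since otherwise $(bdc,cd'a,avb)$ is a linear cycle, and $d'=d''$ by symmetry. Thus $K=\{v,a,b,c,d\}\subseteq W$ contains the six edges
$$vab,\quad vbc,\quad vca,\qquad dab,\quad dbc,\quad dca.$$

Any two vertices of $K$ are the ends of a two-edge path with vertex set $K$. Indeed, up to permuting $a,b,c$ and exchanging $v,d$, the pairs are $vd$, $vc$, $ac$, and the paths are $(vab,bcd)$, $(vab,bdc)$, $(avb,bdc)$. Consequently no edge meets $K$ in exactly two vertices, for it would close such a path to a linear cycle. Nor does an edge meet $K$ in a single vertex $z\ne v$: Claim \ref{return}, applied to the two-edge path from $v$ to $z$, would produce an edge meeting $K$ in exactly two vertices. So all edges containing one of $a,b,c,d$ lie in $K$, and these four vertices differ from $r$.

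Finally, \eqref{ext} with $z=d$ and $e=dab,dbc,dca$ forces $dvc,dva,dvb\in E$, and with $z=a$ and $e=dva$ it forces $abc\in E$. Hence $H[K]$ is a $K_5^3$ and (b) holds. \qed

\section{Proof of Theorems \ref{alpha} and \ref{twocol}}\label{coloring}

Let $\nu(H)$ be the largest number of vertex-disjoint copies of $K_5^3$ in $H$. We prove a common strengthening of the two theorems.

\begin{theorem}\label{partial}
If $H$ has no linear cycle, then all but at most $\nu(H)$ of its vertices can be colored red and blue so that both color classes are independent.
\end{theorem}

\noindent{\bf Proof.} We use induction on the number of edges, the edgeless case being trivial. Apply Theorem \ref{main} with any $r$.

In case (a), delete the edge $e$ and color by induction; deleting an edge does not increase $\nu$. We are done unless the three vertices of $e$ receive the same color, say red. Then recolor $z$ blue. Every edge of $H$ containing $z$ now has a blue vertex $z$ and a red vertex in $e\setminus\{z\}$, and the other edges are unaffected.

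In case (b), delete the five vertices of the copy together with all edges meeting them. This decreases $\nu$ by at least one. Color the rest by induction. Of the four vertices named in (b), color two red and two blue, and leave the fifth vertex uncolored. Each deleted edge contains the fifth vertex or consists of three of the other four, so it lies in neither color class. \qed

\medskip

The case $\nu(H)=0$ is Theorem \ref{twocol}. In general $\nu(H)\le |V|/5$, and the larger color class gives
$$\alpha(H)\ge \frac{|V|-\nu(H)}{2}\ge \frac25|V|,$$
which is Theorem \ref{alpha}. \qed

\section{Remarks, open problems}

The recoloring step needs only some second color for $z$. The same induction therefore proves the list version of Theorem \ref{twocol}: if $H$ contains neither a linear cycle nor a $K_5^3$, then its vertices can be colored from arbitrary lists of size two with no monochromatic edge.

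Extensions to higher uniformity were asked for in \cite{GGS}. Theorem \ref{main} suggests the following form of that question.

\begin{problem}
For $k\ge 4$, describe the $k$-uniform hypergraphs without linear cycles in which, for every edge $e$ and every $z\in e$, some edge meets $e$ exactly in $z$.
\end{problem}

\end{document}
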